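\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Om}{\Omega}
\newcommand{\flt}{\mathrm{flat}}
\newcommand{\fla}{\stackrel{\mathrm{flat}}{\rightarrow}}
\newcommand{\diss}{D_\phi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sep}{sep}

\title[A short proof of the motion along glide directions]{Minimising movements of discrete screw dislocations: a short proof of the motion along glide directions}
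\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{ADGP3}, Alicandro, De Luca, Garroni and Ponsiglione proved that a minimising movement scheme for screw dislocations on a lattice converges, when first the lattice spacing and then the time step vanish, to a differential inclusion describing motion along glide directions.

We give a simpler proof of their theorem under the same hypotheses. The dissipation is bounded from below by following one segment for each dislocation, a single comparison inequality identifies each time step, and the inclusion follows by convexity. The proof also covers initial data with a small excess of energy.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this note is the derivation of a law of motion for straight screw dislocations from a lattice model. Cermelli and Gurtin \cite{CG} postulated that each dislocation follows the glide direction best aligned with the force acting on it. Since several directions may qualify, the resulting law is a differential inclusion. It was studied in \cite{BFLM}, and recovered in \cite{BMM} from a time-discrete scheme for point dislocations.

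On the lattice side, Alicandro, De Luca, Garroni and Ponsiglione \cite{ADGP1} expanded by $\Gamma$-convergence the energy of an anti-plane model written in the formalism of \cite{AO} (see also \cite{DL}), and introduced a minimising movement scheme for it. In \cite{ADGP2} they endowed the scheme with a crystalline dissipation and identified its limit formally. The rigorous result is \cite[Theorem 4.2]{ADGP3}: if the lattice spacing $\ep$, and afterwards the time step $\tau$, tend to zero, then solutions issuing from well prepared data converge to solutions of the inclusion. We are not aware of any other proof of it.

For a continuous dissipation, the limit $\ep\to0$ would follow from the usual stability of minimisers under $\Gamma$-convergence (compare \cite[Theorem 8]{BCGS}). Here the dissipation is a quadratic matching cost, and it is not lower semicontinuous: a short dipole, invisible in the limit, can cut a segment of the matching in two and halve its cost. The remedy found in \cite{ADGP3} is that a dipole costs a fixed amount of energy on top of the renormalised energy, and that one time step cannot release so much. We rely on this idea too. In \cite{ADGP3} it is implemented by constructing the limit measure of all dipoles, including those at the boundary, and by proving a lower bound involving its mass through a capacity argument in domains with several holes. This gives Hausdorff convergence of the supports, and feeds an induction showing that the data stay well prepared. The limit $\tau\to0$ is then taken by means of Filippov's theory of approximate solutions \cite{Fil}. (A different, combinatorial, way of removing dipoles, for minimisers with prescribed boundary values, is developed in \cite{GPS}.)

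Our proof dispenses with these tools, thanks to three observations. First, to bound the dissipation from below it suffices to follow one segment of the matching for each dislocation, namely one that crosses a small circle around its old position (Lemma~\ref{diss}). Hence we only have to exclude a single charged cell at an interior point, which takes one hole and the maximum principle (Proposition~\ref{hole}). Second, we compare a minimiser with recovery sequences, instead of with its predecessor. The resulting inequality \eqref{key} needs no information on the energy at the previous step, and it yields at once the absence of dipoles, the minimality of the limit and the convergence of the energies. Third, the discrete velocities lie in sublevel sets of a convex function, so their averages do too, and this gives the inclusion (Proposition~\ref{tau}).

No result of \cite{ADGP3} is used. Apart from the $\Gamma$-convergence assumption, which is a hypothesis of the theorem, we need only basic facts on harmonic functions and the classical formula for the length of a minimal connection. Statements of \cite{ADGP3} are numbered as in its arXiv version.

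\section{The discrete model}

We recall the setting of \cite{ADGP3} in a condensed form.

\subsection{The lattice and its cells}
Let $\Lambda\subset\R^2$ be a finite union of translates of a Bravais lattice, and let $\T$ be a triangulation of the plane by closed triangles, with vertex set $\Lambda$ and with the periods of the Bravais lattice. Fix a bounded open set $\Om\subset\R^2$ with Lipschitz boundary. The \emph{cells} of a set $A$ are the triangles of $\ep\T$ contained in $\overline A$. We write $A^2_\ep$ for the set of cells, $A^0_\ep$ for the set of their vertices, and $A^1_\ep$ for the set of \emph{bonds}, that is, ordered pairs of distinct vertices of a cell. The parameter $\ep$ runs along an arbitrary sequence tending to zero.

\subsection{Dislocation measures and the flat norm}
Choose an orientation for each side of the triangulation. Given $u:A^0_\ep\to\R$ and a bond $(i,j)$ with the chosen orientation, let $e_u(i,j)$ be the number in $(-\frac12,\frac12]$ congruent to $u(j)-u(i)$ modulo $\Z$, and let $e_u(j,i):=-e_u(i,j)$. A cell $T$ with counter-clockwise vertices $i,j,k$ carries the charge
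$$
\alpha_u(T):=-e_u(i,j)-e_u(j,k)-e_u(k,i)\in\{-1,0,1\}.
$$
The dislocation measure of $u$ is $\mu(u):=\sum_{T\in A^2_\ep}\alpha_u(T)\delta_{b(T)}$, where $b(T)$ is the barycentre of $T$. For $A$ open, $X(A)$ denotes the set of finite (possibly empty) sums of Dirac masses with weights $\pm1$ at distinct points of $A$, and $X_\ep(A)$ consists of those supported on barycentres of cells of $A$.

The flat norm is the dual norm of $W^{1,\infty}_0(\Om)$, normed by $\|\nabla\varphi\|_\infty$:
$$
\|\mu\|_\flt:=\sup\Big\{\int\varphi\,d\mu\ :\ \varphi \text{ is $1$-Lipschitz on $\R^2$ and vanishes outside }\Om\Big\}.
$$
Convergence in this norm is written $\mu_\ep\fla\mu$.

Let $\mu,\nu$ be finite sums of Dirac masses in $\Om$ with integer weights. A \emph{connection} between $\mu$ and $\nu$ is a finite family of pairs $(q_l,p_l)\in\overline\Om\times\overline\Om$, called \emph{links}, such that the restrictions to $\Om$ of $\sum_l\delta_{q_l}$ and $\sum_l\delta_{p_l}$ are $\mu^++\nu^-$ and $\nu^++\mu^-$, respectively. Kantorovich duality for finitely many unit masses (see \cite[Section 4]{BCL}), applied in $\overline\Om$ with $\partial\Om$ collapsed to a point, states that
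\begin{equation}\label{duality}
\|\mu-\nu\|_\flt=\min\Big\{\sum_l|q_l-p_l|\ :\ (q_l,p_l)_l\text{ is a connection between $\mu$ and $\nu$}\Big\}.
\end{equation}
Moreover, suppose that $\mu$ coincides with $d\,\delta_a$, $d=\pm1$, in a disc $B_s(a)\subset\Om$. Testing with $d\,(s-|\cdot-a|)^+$ shows that
\begin{equation}\label{bump}
\|\nu-\mu\|_\flt<s\quad\Longrightarrow\quad\nu\text{ has an atom of sign $d$ in }B_s(a).
\end{equation}

\subsection{The elastic energy}
Each of the finitely many bond vectors $\xi$ of $\T$ is given a continuous $1$-periodic potential $f_\xi\ge0$ vanishing on $\Z$. We assume that every triangle of $\T$ has two sides whose potentials are positive outside $\Z$. (The quadratic expansion of $f_\xi$ at zero, also required in \cite{ADGP3}, will play no role.) Set
$$
F_\ep(u,A):=\sum_{(i,j)\in A^1_\ep}f_{\frac{j-i}{\ep}}\big(u(j)-u(i)\big),\qquad
\F_\ep(\mu,A):=\inf\{F_\ep(u,A):\mu(u)=\mu\},
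$$
omitting $A$ when $A=\Om$. The first assertion of the next lemma is \cite[Lemma 1.1]{ADGP3}, and we repeat its short proof.

\begin{lemma}\label{cell}
There is $c_0>0$ such that $F_\ep(u,T)\ge c_0$ for every cell $T$ with $\alpha_u(T)\ne0$. Consequently, $c_0|\mu(u)|(\Om)\le2F_\ep(u)$.
\end{lemma}

\begin{proof}
Let $c_0$ be the least value on $[\frac14,\frac34]$ of those potentials which are positive outside $\Z$. The three values of $e_u$ around $T$ have modulus at most $\frac12$ and sum $\pm1$, so two of them have modulus at least $\frac14$. One of these two sides carries such a potential. For the last assertion, note that a bond belongs to at most two cells.
\end{proof}

\section{Renormalised energy and the $\Gamma$-convergence hypothesis}

\subsection{The renormalised energy}
Given a symmetric positive definite matrix $Q$, set $\kappa:=\sqrt{\det Q}/(2\pi)$ and $S:=(\det Q)^{1/4}Q^{-1/2}$. Let $A\subset\Om$ be open with Lipschitz boundary, and let $\mu=\sum_id_i\delta_{x_i}\in X(A)$. Denote by $R_{\mu,A}$ the harmonic function in $SA$ with boundary values $g_\mu(p):=-\sum_id_i\log|p-Sx_i|$. The renormalised energy (see \cite{BBH,ADGP3}) is
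\begin{equation}\label{W}
\W_A(\mu):=-\kappa\sum_{i\ne j}d_id_j\log|Sx_i-Sx_j|-\kappa\sum_id_iR_{\mu,A}(Sx_i).
\end{equation}
It depends smoothly on the distinct points $x_i\in A$, because the regular part of the Green function is smooth.

\medskip\noindent
{\bf $\Gamma$-convergence assumption.} For some $Q$ as above and some constant $\gamma$, the following hold.
\begin{itemize}
\item[(H1)] If $N\in\N$, $\mu_\ep\in X_\ep(\Om)$ and $\F_\ep(\mu_\ep)\le N\kappa|\log\ep|+C$, then a subsequence converges in the flat norm to a finite sum $\mu$ of Dirac masses in $\Om$ with integer weights and $|\mu|(\Om)\le N$. If $|\mu|(\Om)=N$, then $\mu\in X(\Om)$.
\item[(H2)] If $A\subset\Om$ is open with Lipschitz boundary, and $\mu_\ep\in X_\ep(A)$ converge to $\mu\in X(A)$ in the flat norm of $A$, then
$$
\liminf_{\ep\to0}\big(\F_\ep(\mu_\ep,A)-|\mu|(A)(\kappa|\log\ep|+\gamma)\big)\ge\W_A(\mu).
$$
\item[(H3)] Each $\mu\in X(\Om)$ has a \emph{recovery sequence}: there are $\mu_\ep\in X_\ep(\Om)$ with $\mu_\ep\fla\mu$ and $\F_\ep(\mu_\ep)-|\mu|(\Om)(\kappa|\log\ep|+\gamma)\to\W_\Om(\mu)$.
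\end{itemize}
This is the standing hypothesis of \cite{ADGP3}. The lower bound is displayed there for $\Om$ and is applied on arbitrary Lipschitz subdomains (see \cite[Remark 2.1 and Proposition 2.4]{ADGP3}); we have made this explicit in (H2). We need it only for $\Om$ and for $\Om$ minus one small interior ellipse.

From now on we fix $M\ge1$ and signs $d_1,\dots,d_M$. For $x\in(\R^2)^M$ and $r>0$ we set
\begin{gather*}
|x|_1:=\sum_i|x_i|,\qquad
\sep(x):=\min\big\{|x_i-x_j|\ (i\ne j),\ \dist(x_i,\R^2\setminus\Om)\big\},\\
K_r:=\{x:\sep(x)\ge r\}.
\end{gather*}
The function $\sep$ is $1$-Lipschitz with respect to $|\cdot|_1$, and $K_r$ is compact. If $\sep(x)>0$, we write $[x]:=\sum_id_i\delta_{x_i}$ and $W(x):=\W_\Om([x])$. Finally,
$$
\E_\ep:=\F_\ep-M(\kappa|\log\ep|+\gamma).
$$

\subsection{Excluding an interior dipole}

\begin{definition}
A sequence $\mu_\ep\fla\mu$ is \emph{clean} if each compact subset of $\Om\setminus\supp\mu$ contains no atom of $\mu_\ep$ for $\ep$ small enough.
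\end{definition}

Nothing is asked of the atoms near $\supp\mu$ or near $\partial\Om$. The following weak form of \cite[Proposition 2.4]{ADGP3} is all that we need.

\begin{proposition}\label{hole}
If $\mu_\ep\in X_\ep(\Om)$, $\mu_\ep\fla[y]$ and $\limsup_{\ep\to0}\E_\ep(\mu_\ep)<W(y)+c_0$, then $\{\mu_\ep\}$ is clean.
\end{proposition}

\begin{proof}
Set $\mu:=[y]$. If the claim fails then, along a subsequence, charged cells $T_\ep$ of $\mu_\ep$ shrink to a point $a\in\Om\setminus\supp\mu$. Choose $u_\ep$ with $\mu(u_\ep)=\mu_\ep$ and $F_\ep(u_\ep)\le\F_\ep(\mu_\ep)+\ep$. For small $\rho>0$ remove from $\Om$ the hole $\{p:|Sp-Sa|\le\rho\}$, and call $A_\rho$ what is left.

The dislocation measure of the restriction of $u_\ep$ to $A_\rho$ differs from $\mu_\ep$ only by atoms lying in cells that meet the hole. There are $O(|\log\ep|)$ of them by Lemma~\ref{cell}, and on them the test functions for the flat norm of $A_\rho$ are $O(\ep)$. So this measure converges to $\mu$ in the flat norm of $A_\rho$. For small $\ep$ the cell $T_\ep$ lies in the interior of the hole, whence $F_\ep(u_\ep)\ge F_\ep(u_\ep,A_\rho)+c_0$. By (H2),
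\begin{equation}\label{holebound}
\liminf_{\ep\to0}\E_\ep(\mu_\ep)\ge\W_{A_\rho}(\mu)+c_0 .
\end{equation}
The harmonic function $R_{\mu,A_\rho}-R_{\mu,\Om}$ vanishes on $\partial(S\Om)$. On $\partial B_\rho(Sa)$ it equals $g_\mu-R_{\mu,\Om}$, which is bounded by a constant $C$ independent of $\rho$. With $\ell$ the diameter of $S\Om$, the maximum principle gives
$$
|R_{\mu,A_\rho}(p)-R_{\mu,\Om}(p)|\le C\,\frac{\log(\ell/|p-Sa|)}{\log(\ell/\rho)}\qquad\text{for }p\in SA_\rho .
$$
Thus $\W_{A_\rho}(\mu)\to W(y)$ as $\rho\to0$, by \eqref{W}, and \eqref{holebound} contradicts the hypothesis.
\end{proof}

\section{The discrete gradient flow}

\subsection{The dissipation}
Let $\phi$ be a norm on $\R^2$, and fix $\beta\ge1$ such that $\beta^{-1}|v|\le\phi(v)\le\beta|v|$. The dissipation between $\mu,\nu\in X(\Om)$ is
$$
\diss(\mu,\nu):=\min\Big\{\sum_l\phi^2(q_l-p_l)\ :\ (q_l,p_l)_l\text{ is a connection between $\mu$ and $\nu$}\Big\}.
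$$
Using a shortest connection, we get from \eqref{duality}
\begin{equation}\label{Dflat}
\diss(\mu,\nu)\le\beta^2\|\mu-\nu\|_\flt^2 .
\end{equation}
For $v\in(\R^2)^M$ we set $\Phi(v):=\frac12\sum_i\phi^2(v_i)$. The next lemma takes the place of \cite[Lemmas 3.1 and 3.2]{ADGP3}.

\begin{lemma}\label{diss}
Let $\mu_\ep,\nu_\ep\in X(\Om)$, with $\mu_\ep\fla[y]$ and $\nu_\ep\fla[x]$.
\begin{itemize}
\item[(a)] We have $\limsup_{\ep\to0}\diss(\mu_\ep,\nu_\ep)\le2\Phi(y-x)$.
\item[(b)] Suppose that both sequences are clean, that $x\in K_r$, and that $|y-x|_1\le\delta$ and $\|\mu_\ep-\nu_\ep\|_\flt\le\delta$ for some $\delta<r/(4\beta^2)$. Then $\liminf_{\ep\to0}\diss(\mu_\ep,\nu_\ep)\ge2\Phi(y-x)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{bump}, $\mu_\ep$ and $\nu_\ep$ have atoms $y_i^\ep\to y_i$ and $x_i^\ep\to x_i$ of sign $d_i$. Deleting them leaves measures $\mu'_\ep,\nu'_\ep\fla0$. Link $y_i^\ep$ with $x_i^\ep$, and add an optimal connection between $\mu'_\ep$ and $\nu'_\ep$. By \eqref{Dflat},
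$$
\diss(\mu_\ep,\nu_\ep)\le\sum_i\phi^2(y_i^\ep-x_i^\ep)+\beta^2\|\mu'_\ep-\nu'_\ep\|_\flt^2\ \longrightarrow\ 2\Phi(y-x).
$$

(b) Take connections attaining $\diss(\mu_\ep,\nu_\ep)$. By \eqref{Dflat}, their links have length at most $\beta^2\delta<r/4$. Fix $i$ with $y_i\ne x_i$, and let $B$ be the open disc of centre $x_i$ and radius $\frac12|y_i-x_i|<r/8$. The disc $B_{r/2}(x_i)$ lies in $\Om$ and contains no $x_j$ or $y_j$ with $j\ne i$. By cleanliness, a fixed thin annulus around $\partial B$ is eventually free of atoms. Testing with a Lipschitz function equal to $\mathbf 1_B$ outside this annulus, we find
$$
\sum_l\big(\mathbf 1_B(q_l)-\mathbf 1_B(p_l)\big)=(\mu_\ep-\nu_\ep)(B)\ \longrightarrow\ -d_i\ne0 .
$$
So, for small $\ep$, some link has exactly one end in $B$. Both its ends lie in $B_{3r/8}(x_i)$. They are therefore atoms of $\mu_\ep$ or $\nu_\ep$, and by cleanliness they can accumulate only at $x_i$ or $y_i$. Hence the end in $B$ tends to $x_i$, the other one tends to $y_i$, and the cost of this link tends to $\phi^2(y_i-x_i)$. Different indices give different links, since the discs $B_{r/2}(x_i)$ are disjoint.
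\end{proof}

\subsection{The scheme}

\begin{definition}
Let $\ep,\tau,\delta>0$. A \emph{step from} $\nu\in X_\ep(\Om)$ is a minimiser of
$$
\sigma\mapsto\F_\ep(\sigma)+\frac{\diss(\sigma,\nu)}{2\tau}
$$
over the finite set $\{\sigma\in X_\ep(\Om):\|\sigma-\nu\|_\flt\le\delta\}$. A \emph{solution of the discrete gradient flow} from $\mu_{\ep,0}$ is a sequence $\{\mu^\tau_{\ep,k}\}_{k\ge0}$ which starts at $\mu_{\ep,0}$ and in which each term is a step from the preceding one.
\end{definition}

\section{The limit dynamics}

Fix $\mu_0=[x_0]\in X(\Om)$ and put $r_0:=\sep(x_0)$. Initial data $\mu_{\ep,0}\in X_\ep(\Om)$ are \emph{well prepared} if they form a recovery sequence for $\mu_0$. Given $0<r<r_0$, choose $L>0$ such that $|\nabla_{x_i}W|\le L$ on $K_{r/2}$ for all $i$, and set
$$
\delta_r:=\min\Big\{\frac r{4\beta^2},\ r_0-r,\ \frac{c_0}L\Big\},\qquad V:=2\beta^2ML .
$$
In the whole section $0<\delta<\delta_r$. For $x\in K_r$ the convex set $\{z:|z-x|_1\le\delta\}$ lies in $K_{r/2}$, so that
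\begin{equation}\label{lip}
|W(z)-W(x)|\le L|z-x|_1<c_0\qquad\text{whenever }|z-x|_1\le\delta .
\end{equation}
An \emph{Euler step from} $x\in K_r$ is a minimiser on this set of
$$
z\mapsto W(z)+\frac{\Phi(z-x)}\tau .
$$
Let $\Psi(\xi):=\max_{\eta\in\R^2}\{\xi\cdot\eta-\frac12\phi^2(\eta)\}$, and let $\partial^-\Psi$ be its subdifferential. We can now state \cite[Theorem 4.2]{ADGP3}, with the additional information supplied by the proof.

\begin{theorem}\label{main}
Let $0<r<r_0$ and $0<\delta<\delta_r$, and let $\{\mu_{\ep,0}\}$ be well prepared. For $\tau>0$, let $\{\mu^\tau_{\ep,k}\}$ be a solution of the discrete gradient flow from $\mu_{\ep,0}$.
\begin{itemize}
\item[(i)] \emph{(Limit as $\ep\to0$)} Along a subsequence, for every $k\in\N$ we have $\mu^\tau_{\ep,k}\fla\mu^\tau_k$, with $\mu_k^\tau\in X(\Om)$ and $|\mu^\tau_k|(\Om)\le M$. For any such limits there is $k_r^\tau\in\N\cup\{\infty\}$, with
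\begin{equation}\label{Tr}
T_r:=\liminf_{\tau\to0}k_r^\tau\tau\ge\frac{r_0-r}V>0,
\end{equation}
such that $\mu_k^\tau=[x_k^\tau]$ with $x_k^\tau\in K_r$ for all $k\le k_r^\tau$. Moreover, for $1\le k\le k_r^\tau$ the point $x_k^\tau$ is an Euler step from $x^\tau_{k-1}$, where $x_0^\tau:=x_0$, and $\{\mu^\tau_{\ep,k}\}$ is a recovery sequence for $\mu_k^\tau$.
\item[(ii)] \emph{(Limit as $\tau\to0$)} Let $x^\tau$ be the piecewise affine curve with $x^\tau(k\tau)=x_k^\tau$. Every sequence $\tau\to0$ has a subsequence along which $x^\tau$ converges, locally uniformly in $[0,T_r)$, to a Lipschitz map $x:[0,T_r)\to K_r$ with $x(0)=x_0$ and
\begin{equation}\label{incl}
\dot x_i(t)\in\partial^-\Psi\big(-\nabla_{x_i}W(x(t))\big)\quad\text{for }i=1,\dots,M\text{ and a.e. }t\in[0,T_r).
\end{equation}
If $k_r^\tau\tau\to T_r<\infty$ along the sequence, then $\sep(x(t))\to r$ as $t\uparrow T_r$.
\end{itemize}
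\end{theorem}

The index $k_r^\tau$ will be the last one before the exit from $K_r$. If a finite index is preferred, it can be replaced by $\min\{k_r^\tau,\lceil\tau^{-2}\rceil\}$ without changing $T_r$. When the unit ball of $\phi$ is the convex hull of a finite symmetric set of unit glide directions $g$, the set $\partial^-\Psi(\xi)$ is the convex hull of the vectors $(\xi\cdot g)g$ for which $\xi\cdot g$ is largest. Then \eqref{incl} is the law of \cite{CG}.

We first deal with sequences of Euler steps, and then show that the lattice scheme produces them.

\subsection{The Euler scheme as $\tau\to0$}
The last part of the following proof is the classical averaging argument for convex-valued inclusions (compare \cite{Fil}), applied directly to the minimality of the steps.

\begin{proposition}\label{tau}
For each $\tau>0$ let $x_0^\tau=x_0,x_1^\tau,\dots$ be successive Euler steps, continued until the first one outside $K_r$. Call $k_r^\tau+1$ the index of that step, with $k_r^\tau=\infty$ if there is none. Then $k_r^\tau\ge1$, and \eqref{Tr} and Theorem~\ref{main}{\rm(ii)} hold.
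\end{proposition}

\begin{proof}
Since $\delta<r_0-r$, we have $k_r^\tau\ge1$. Put $v_k:=(x_k^\tau-x_{k-1}^\tau)/\tau$ for $k\le k_r^\tau+1$. The competitor $z=x^\tau_{k-1}$ and \eqref{lip} give
$$
\frac{|v_k|_1^2}{2\beta^2M}\le\Phi(v_k)\le\frac{W(x^\tau_{k-1})-W(x^\tau_k)}\tau\le L|v_k|_1,
$$
so $|v_k|_1\le V$. If $k_r^\tau$ is finite, it follows that $r_0-r<(k_r^\tau+1)\tau V$ and $\sep(x^\tau_{k_r^\tau})<r+V\tau$. The first inequality proves \eqref{Tr}. By the Ascoli--Arzel\`a theorem, a subsequence of $x^\tau$ converges locally uniformly to a $V$-Lipschitz map $x:[0,T_r)\to K_r$ with $x(0)=x_0$. If $k_r^\tau\tau\to T_r<\infty$, the second inequality gives $r\le\sep(x(t))\le r+V(T_r-t)$.

Now fix $w\in(\R^2)^M$. For small $\tau$ the point $z=x^\tau_{k-1}+\tau w$ is a competitor, and the mean value theorem gives $\zeta_k\in K_{r/2}$, with $|\zeta_k-x_k^\tau|_1\le\tau(V+|w|_1)$, such that
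\begin{equation}\label{vel}
\Phi(v_k)+\nabla W(\zeta_k)\cdot v_k\le\Phi(w)+\nabla W(\zeta_k)\cdot w .
\end{equation}
Let $x$ be differentiable at $t$, set $G(v):=\Phi(v)+\nabla W(x(t))\cdot v$, and let $\eta>0$. By \eqref{vel} and the continuity of $\nabla W$, if $h>0$ and $\tau$ are small, then a.e.\ on $(t,t+h)$ the velocity $\dot x^\tau$ lies in the closed convex set $\{G\le G(w)+\eta\}$. So does its average $(x^\tau(t+h)-x^\tau(t))/h$. Letting $\tau$, $h$ and $\eta$ tend to zero, in this order, we obtain $G(\dot x(t))\le G(w)$.

As $w$ is arbitrary, $\dot x_i(t)$ attains the maximum defining $\Psi(\xi_i)$, where $\xi_i:=-\nabla_{x_i}W(x(t))$. Therefore $\Psi(\xi)\ge\Psi(\xi_i)+(\xi-\xi_i)\cdot\dot x_i(t)$ for all $\xi\in\R^2$, which is \eqref{incl}.
\end{proof}

\subsection{The lattice scheme as $\ep\to0$}
Here $\tau$ is fixed. The whole passage to the limit is contained in the analysis of one step.

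\begin{proposition}\label{step}
Let $x\in K_r$, and let $\nu_\ep\in X_\ep(\Om)$ be a clean sequence converging to $[x]$. Let $\mu_\ep$ be a step from $\nu_\ep$, and suppose that $\mu_\ep\fla\mu\in X(\Om)$ with $|\mu|(\Om)\le M$. Then $\mu=[y]$ for an Euler step $y$ from $x$, and $\{\mu_\ep\}$ is a clean recovery sequence for $\mu$.
\end{proposition}

\begin{proof}
We have $\|\mu-[x]\|_\flt\le\delta<r/2$. By \eqref{bump}, $\mu$ has an atom $y_i$ of sign $d_i$ in each of the $M$ disjoint discs $B_{r/2}(x_i)$, so $\mu=[y]$. Testing $[x]-[y]$ with $\sum_id_i(\frac r2-|\cdot-x_i|)^+$ gives $|y-x|_1\le\delta$.

Let $|z-x|_1<\delta$, and let $\sigma_\ep$ be a recovery sequence for $[z]$. Since $\|\sigma_\ep-\nu_\ep\|_\flt\to\|[z]-[x]\|_\flt<\delta$, the measure $\sigma_\ep$ competes with $\mu_\ep$ for small $\ep$. By Lemma~\ref{diss}(a),
\begin{equation}\label{key}
\limsup_{\ep\to0}\Big(\E_\ep(\mu_\ep)+\frac{\diss(\mu_\ep,\nu_\ep)}{2\tau}\Big)\le W(z)+\frac{\Phi(z-x)}\tau .
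\end{equation}
The right-hand side is continuous in $z$, so \eqref{key} holds whenever $|z-x|_1\le\delta$.

The choice $z=x$, together with \eqref{lip}, gives $\limsup\E_\ep(\mu_\ep)\le W(x)<W(y)+c_0$. Hence $\{\mu_\ep\}$ is clean, by Proposition~\ref{hole}. Now (H2) and Lemma~\ref{diss}(b) yield
$$
\liminf_{\ep\to0}\E_\ep(\mu_\ep)\ge W(y),\qquad
\liminf_{\ep\to0}\frac{\diss(\mu_\ep,\nu_\ep)}{2\tau}\ge\frac{\Phi(y-x)}\tau .
$$
With these bounds, \eqref{key} says that $y$ is an Euler step from $x$. The choice $z=y$ then forces $\E_\ep(\mu_\ep)\to W(y)$.
\end{proof}

Theorem~\ref{main} also asserts that $\mu_k^\tau\in X(\Om)$ for every $k$, even after dislocations have disappeared. In that case (H1) by itself gives only integer weights, and we need the following complement.

\begin{lemma}\label{unit}
Let $\nu_\ep\in X_\ep(\Om)$ converge to $\nu\in X(\Om)$, and let $\mu_\ep$ be a step from $\nu_\ep$. If $\mu_\ep\fla\mu$, a finite sum of Dirac masses in $\Om$ with integer weights, then $\mu\in X(\Om)$.
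\end{lemma}

\begin{proof}
Suppose that $\mu(\{a\})\ge2$ for some $a$; negative weights are treated in the same way. Let $N:=|\mu|(\Om)$. A shortest connection between $\mu$ and $\nu$ has length at most $\delta$, by \eqref{duality}. In it, $a$ occurs at least twice among the $q_l$ and at most once among the $p_l$, so $q_l=a\ne p_l$ for some $l$. Sliding one unit of mass from $a$ slightly towards $p_l$ makes the length smaller than $\delta$. After a further small perturbation that separates all $N$ unit masses, we obtain $\sigma\in X(\Om)$ with $|\sigma|(\Om)=N$ and $\|\sigma-\nu\|_\flt<\delta$. A recovery sequence $\sigma_\ep$ for $\sigma$ competes with $\mu_\ep$ for small $\ep$, so by \eqref{Dflat}
$$
\F_\ep(\mu_\ep)\le\F_\ep(\sigma_\ep)+\frac{\beta^2\delta^2}{2\tau}\le N\kappa|\log\ep|+C .
$$
The last assertion of (H1) gives $\mu\in X(\Om)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
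A step does not increase $\F_\ep$, so $\F_\ep(\mu^\tau_{\ep,k})\le M\kappa|\log\ep|+C$ for all $k$. By (H1) and a diagonal argument, along a subsequence each $\mu^\tau_{\ep,k}$ has a flat limit $\mu_k^\tau$, with integer weights and $|\mu_k^\tau|(\Om)\le M$. Lemma~\ref{unit}, applied for $k=1,2,\dots$, shows that $\mu_k^\tau\in X(\Om)$.

The initial data are clean, by Proposition~\ref{hole}. We can therefore apply Proposition~\ref{step} for $k=1,2,\dots$, as long as $x^\tau_{k-1}\in K_r$. It shows that $\mu_k^\tau=[x_k^\tau]$ for an Euler step $x_k^\tau$ from $x^\tau_{k-1}$, and that $\{\mu^\tau_{\ep,k}\}$ is a clean recovery sequence. Proposition~\ref{tau} gives the remaining assertions.
\end{proof}

\begin{remark}
The initial data enter the proof only through their cleanliness and through the bound $\F_\ep(\mu_{\ep,0})\le M\kappa|\log\ep|+C$. By Proposition~\ref{hole}, Theorem~\ref{main} thus remains true if well-preparedness is weakened to
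$$
\mu_{\ep,0}\fla\mu_0,\qquad\limsup_{\ep\to0}\E_\ep(\mu_{\ep,0})<W(x_0)+c_0 .
$$
Such data become well prepared after one step.
\end{remark}

\end{document}
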